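\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ul}{\underline{\ell}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\par\smallskip}

\title{The Exact Mass Threshold for a Chemotaxis System with Indirect Signal Production and Critical Degenerate Diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The fully parabolic chemotaxis system with indirect signal production and diffusion exponent $m=2-4/d$ is known to have time-global solutions when the mass is less than a constant $M_*$. We prove that $M_*$ is the exact threshold, in every dimension $d\ge5$ and for all values of the coefficients. At $M=M_*$, solutions are still global and stay bounded as $t\to\infty$, without any symmetry assumption. Every radial solution with negative energy blows up in finite time, and such solutions exist for each $M>M_*$.
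\end{abstract}

\noindent{\sc keywords}: Keller--Segel; indirect signal production; degenerate diffusion; critical mass; finite-time blow-up

\noindent Mathematics Subject Classification: 35K65, 35B44, 35B33, 35Q92.

\section{Introduction}
This paper concerns the Cauchy problem
\begin{equation}\label{P}
\begin{cases}
\partial_tu=\Delta u^m-\nabla\cdot(u\nabla v), & x\in\R^d,\ t>0,\\
\varepsilon_1\partial_tv=\kappa_1\Delta v-\gamma_1v+w, & x\in\R^d,\ t>0,\\
\varepsilon_2\partial_tw=\kappa_2\Delta w-\gamma_2w+u, & x\in\R^d,\ t>0,\\
(u,v,w)(x,0)=(u_0,v_0,w_0)(x), & x\in\R^d,
\end{cases}
\end{equation}
with $\varepsilon_i,\kappa_i>0$ and $\gamma_i\ge0$, at the critical exponent
\[
m=2-\frac4d,\qquad d\ge5 .
\]
The mass $M:=\|u_0\|_1$ is conserved. (We write $\|\cdot\|_p$ for the norm of $L^p(\R^d)$.) The Lyapunov functional of \eqref{P} and its dissipation are
\begin{align*}
\cL&:=\frac{\|u\|_m^m}{m-1}-\int uv+\frac{\kappa_1\kappa_2}2\|\Delta v\|_2^2
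+\frac{\gamma_1\kappa_2+\gamma_2\kappa_1}2\|\nabla v\|_2^2\\
&\qquad+\frac{\gamma_1\gamma_2}2\|v\|_2^2
+\frac{\varepsilon_2}{2\varepsilon_1}\|\kappa_1\Delta v-\gamma_1v+w\|_2^2,\\
\cD&:=\int\frac{|\nabla u^m-u\nabla v|^2}{u}
+(\varepsilon_1\kappa_2+\varepsilon_2\kappa_1)\|\nabla v_t\|_2^2
+(\varepsilon_1\gamma_2+\varepsilon_2\gamma_1)\|v_t\|_2^2 .
\end{align*}
Mimura \cite{mi} showed that $\cL$ is bounded from below exactly when $M\le M_*$, where
\begin{equation}\label{Mstar}
M_*:=\Bigl(\frac{2d}{d-4}\,\frac{\kappa_1\kappa_2}{C_*^2}\Bigr)^{d/4},\qquad
C_*^2:=\sup_{0\ne u\in L^1\cap L^m}\frac{\int u\,(-\Delta)^{-2}u}{\|u\|_1^{4/d}\|u\|_m^m}.
\end{equation}
We have two aims:
\begin{itemize}
\item[1.] to obtain global existence and boundedness at the endpoint $M=M_*$,
\item[2.] to obtain finite-time blow-up for every $M>M_*$.
\end{itemize}

We first recall what is known. For the Keller--Segel system with direct signal production, the critical exponent is $2-2/d$. In the parabolic-elliptic case, Blanchet--Carrillo--Lauren\c cot \cite{bcl} determined the threshold, and Yao \cite{yao} described the behavior of radial solutions at the threshold. In the fully parabolic case, Blanchet--Lauren\c cot \cite{bl} proved global existence below the threshold, and Lauren\c cot--Mizoguchi \cite{lm} proved blow-up of radial solutions with negative energy for $d=3,4$. See Hosono \cite{ho} for global existence at the critical mass in the plane.

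For indirect signal production with $m=1$, the Lyapunov functional and the four-dimensional threshold $(8\pi)^2$ were found by Fujie--Senba \cite{fs}. Hosono--Lauren\c cot \cite{hl1} treated $\R^4$, and Mao--Liu--Li \cite{mll1,mll2} proved finite-time blow-up in balls.

For \eqref{P} with $m=2-4/d$, Mimura \cite{mi} constructed time-global weak solutions when $d\ge6$ and $M<M_*$, and conjectured that $M_*$ is the threshold for finite-time blow-up. Hosono--Lauren\c cot \cite{hl2} included $d=5$ and proved boundedness, for bounded data and unit coefficients, again when $M<M_*$. Both proofs use the coercivity of $\cL$, which is lost at $M_*$. To our knowledge, the cases $M=M_*$ and $M>M_*$ have both remained open.

We call $(u_0,v_0,w_0)$ \emph{admissible} if its components are non-negative and
\[
0\ne u_0\in L^1\cap L^m,\quad |x|^2u_0\in L^1,\quad v_0\in H^2,\quad w_0\in L^2 .
\]
This is the class used in \cite{mi}. Admissible data are \emph{regular} if moreover $u_0,w_0\in L^\infty$ and $v_0\in W^{2,\infty}$.

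\begin{defn}[weak solutions]\label{def}
A non-negative triple $(u,v,w)$ is a \textbf{weak solution} of \eqref{P} on $[0,T)$ if the following hold for all $0<t_1<t_2<T$.
\begin{itemize}
\item[\rm(i)] $u\in L^\infty(0,t_2;L^m)$ has mass $M$ and is continuous on $[0,T)$ for the Wasserstein distance $\mathcal W_2$; $v\in C([0,T);H^2)$; $w\in C([0,T);L^2)$; and the initial values are attained.
\item[\rm(ii)] On $\R^d\times(t_1,t_2)$ we have $u\in L^\infty$ and $\nabla u^m,\,D^3v,\,D^2w\in L^2$.
\item[\rm(iii)] The equations hold in the sense of distributions in $\R^d\times(0,T)$.
\end{itemize}
It is \textbf{time-global} if $T=\infty$. It is a \textbf{regular solution} if its data are regular and $u\in L^\infty(\R^d\times(0,t_2))$ for all $t_2<T$.
\end{defn}

Unlike \cite{mi}, we require the additional regularity only for positive times, because square integrability of $u$ and $D^2w$ down to $t=0$ would force $w_0\in H^1$. Regular data generate a unique regular solution on a maximal interval $[0,T_{\max})$; see Proposition \ref{local}.

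\begin{thm}[global existence and boundedness up to the critical mass]\label{global}
Let $d\ge5$ and $m=2-\frac4d$. For all admissible data with
\[
\|u_0\|_1\le M_*,
\]
problem \eqref{P} has a time-global weak solution. For all $t>0$ it satisfies $\cL(t)+\int_0^t\cD\,ds\le\cL(0)$ and
\[
\|u(t)\|_m+\|\Delta v(t)\|_2+\|w(t)\|_2\le C,\qquad \|u(t)\|_\infty\le C(1+t^{-d/2}).
\]
The constant $C$ depends only on $d$, $M$, the coefficients, and an upper bound for $\|u_0\|_m+\|v_0\|_{H^2}+\|w_0\|_2$. For regular data this solution is the regular solution, and $u\in L^\infty(\R^d\times(0,\infty))$.
\end{thm}

\begin{thm}[finite-time blow-up]\label{blowup}
Let $d\ge5$ and $m=2-\frac4d$. If the data are regular and radially symmetric and $\cL(u_0,v_0,w_0)<0$, then
\[
T_{\max}<\infty,\qquad \limsup_{t\uparrow T_{\max}}\|u(t)\|_m=\infty .
\]
For every $M>M_*$ there are such data in $C_c^\infty(\R^d)^3$ with $\|u_0\|_1=M$.
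\end{thm}

\begin{cor}[exact threshold]
All regular solutions of mass $M$ are time-global if and only if $M\le M_*$. In that case $u$ is bounded on $\R^d\times(0,\infty)$ for each of them.
\end{cor}

We do not decide whether radial symmetry can be dropped from the first part of Theorem \ref{blowup}.

For Theorem \ref{global}, we observe that a concentrated solution of mass $M_*$ is close to a ground state. We then show that halving its scale would cost more energy than is available. The tools are modulation and a localized virial identity, which come from the theory of dispersive equations \cite{we,mm}. For Theorem \ref{blowup}, we combine a virial identity with the energy identity, following the idea of \cite{lm}. With the pointwise bounds for radial solutions, this suffices only for $d=5$. For $d\ge6$ we add a lower bound on the energy that a solution loses as it concentrates.

Section 2 contains the local theory and an $L^\infty$ estimate. Section 3 studies the ground states. Section 4 gives the uniform bound at the critical mass, and Section 5 proves Theorem \ref{global}. Section 6 derives estimates for radial solutions, and Section 7 proves Theorem \ref{blowup}.

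\section{Regular solutions}
In this section we construct regular solutions and bound them in terms of a single length scale.

With $N=(\kappa_1\kappa_2)^{d/4}$, the substitution
\[
(u,v,w)(x,t)=(N\tilde u,\,N^{m-1}\tilde v,\,\kappa_1N^{m-1}\tilde w)(x,N^{m-1}t)
\]
leads to a system of the same form with $\kappa_1=\kappa_2=1$. It divides $M$ and $M_*$ by $N$, and $\cL$ by $N^m$. We therefore assume $\kappa_1=\kappa_2=1$. We write
\begin{gather*}
\alpha=d-4,\quad \Phi(s)=\frac{s^m}{m-1},\quad j=\nabla u^m-u\nabla v,\quad \Lambda=x\cdot\nabla+\alpha,\\
a=\varepsilon_1\varepsilon_2,\quad b=\varepsilon_1+\varepsilon_2,\quad
g_0=\gamma_1\gamma_2,\quad g_1=\gamma_1+\gamma_2,\quad g_2=\varepsilon_1\gamma_2+\varepsilon_2\gamma_1 .
\end{gather*}
Note that $d\,s^m=\alpha\Phi(s)$, $g_0\le g_1^2$ and $g_2\le bg_1$. The space $\dot H^2\subset L^{2d/\alpha}$ carries the norm $\|\Delta\cdot\|_2$. Until the end of Section 5, constants depend only on the quantities listed in Theorem \ref{global}.

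Eliminating $w$ gives
\begin{equation}\label{fourth}
u=av_{tt}-b\Delta v_t+\Delta^2v+g_2v_t-g_1\Delta v+g_0v .
\end{equation}
Extend $u$ by zero to negative times. Then $v=v^0+v^1$ and $w=w^0+w^1$, where
\begin{equation}\label{duhamel}
\begin{split}
w^1(t)&=\int_0^\infty e^{-\gamma_2s}e^{s\Delta}u(t-\varepsilon_2s)\,ds,\\
v^1(t)&=\int_0^\infty\!\!\int_0^\infty e^{-\gamma_1s_1-\gamma_2s_2}e^{(s_1+s_2)\Delta}u(t-\varepsilon_1s_1-\varepsilon_2s_2)\,ds_1ds_2,
\end{split}
\end{equation}
$w^0(t)=e^{t(\Delta-\gamma_2)/\varepsilon_2}w_0$, and
\[
v^0(t)=e^{t(\Delta-\gamma_1)/\varepsilon_1}v_0+\int_0^{t/\varepsilon_1}e^{s(\Delta-\gamma_1)}w^0(t-\varepsilon_1s)\,ds .
\]
In the last integral the heat semigroup acts on $w_0$ for a total time comparable to $t$. The $L^p$--$L^q$ estimates therefore give, for all $t>0$,
\begin{gather}
\|\Delta v^0\|_2+\|v^0_t\|_2+\|w^0\|_2\le C,\qquad \|\nabla v^0\|_\infty\le Ct^{(2-d)/4},\label{free}\\
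\|w^1\|_2+\|\Delta v^1\|_2+t^{-1}\|v^1\|_2\le Ct^{\alpha/(2d-4)}\sup_{s\le t}\|u(s)\|_m .\label{short}
\end{gather}
They also show that $v^0(t)\to0$ in $\dot H^2$ as $t\to\infty$, and in $H^2$ if $g_1>0$. For regular data, $\|v^0\|_{W^{2,\infty}}$, $\|v_t^0\|_\infty$ and $\|w^0\|_\infty$ are bounded on $(0,\infty)$.

\begin{prop}[local existence]\label{local}
Regular data generate a unique maximal regular solution, which is radial if the data are. If $T_{\max}<\infty$, then $u$ is unbounded. For $T<T_{\max}$ we have $v\in L^2(0,T;H^3)$, $v_t\in L^2(0,T;H^1)$, $v_{tt}\in L^2(0,T;H^{-1})$, and
\begin{equation}\label{energy}
\cL(T)+\int_0^T\cD\,dt=\cL(0).
\end{equation}
\end{prop}

\begin{proof}
We use the standard theory of the porous medium equation with a given Lipschitz drift, obtained by uniformly parabolic regularization (cf.\ \cite{bh,va}). For $v\in L^\infty(0,T;W^{2,\infty})$, the first equation of \eqref{P} has a non-negative solution $u\in C([0,T];L^1)$ with mass $M$, bounded second moment, $\nabla u^m\in L^2$, and
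\[
\|u(t)\|_\infty\le\|u_0\|_\infty\exp\int_0^t\|\Delta v\|_\infty\,ds .
\]
For two such pairs, test the difference of the equations with $\psi=(-\Delta)^{-1}(u_1-u_2)$. The diffusion term is non-positive, and an integration by parts gives
\[
\frac12\frac d{dt}\|\nabla\psi\|_2^2\le C\|D^2v_1\|_\infty\|\nabla\psi\|_2^2+\|u_2\|_\infty\|\nabla(v_1-v_2)\|_2\|\nabla\psi\|_2 .
\]
By \eqref{duhamel}, $\|D^2v^1(t)\|_\infty\le Ct\sup\|u\|_\infty$ and $\|\nabla v^1(t)\|_2\le Ct\sup\|u\|_{\dot H^{-1}}$. Hence, for small $T$, the map $u\mapsto v\mapsto u$ is a contraction on
\[
\{u\in C([0,T];\dot H^{-1}):\ 0\le u\le2\|u_0\|_\infty,\ \|u(t)\|_1\le M\}.
\]
The same estimates give uniqueness, and hence the symmetry. The time $T$ depends only on $\|u_0\|_\infty+\|v_0\|_{W^{2,\infty}}+\|w_0\|_\infty$. On finite intervals these norms stay bounded as long as $u$ does, which gives the continuation criterion.

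The regularity of $v$ follows from the $L^2$ theory of the heat equation. Test the first equation with $v$ and with $(\Phi'(u)-\delta)_+$, using the chain rule of \cite{al}, and let $\delta\downarrow0$. This gives
\[
\frac d{dt}\int(\Phi(u)-uv)=-\int\frac{|j|^2}u-\int uv_t .
\]
Testing \eqref{fourth} with $v_t$ then yields \eqref{energy}. Finally, by \cite[Theorem 8.3.1]{ags},
\begin{equation}\label{W2}
\mathcal W_2^2(u(t),u(s))\le (t-s)\int_s^t\cD\,dt'\qquad(s<t),
\end{equation}
so $u$ is continuous for $\mathcal W_2$.
\end{proof}

We measure concentration by the continuous functions
\[
\ell(t):=\|\Delta v(t)\|_2^{-2/\alpha}\in(0,\infty],\qquad \ul(t):=\min\Bigl\{1,\min_{0\le s\le t}\ell(s)\Bigr\}.
\]

\begin{prop}[scale-invariant bounds]\label{Linfty}
There are $C,t_0,\ell_0>0$ such that a regular solution satisfies
\[
\|u(t)\|_m^m\le C\ul(t)^{-\alpha},\qquad \|u(t)\|_\infty\le C\min\{\ul(t),\sqrt t\}^{-d}
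\]
for $0<t<T_{\max}$, and $\ell(t)\ge\ell_0$ if in addition $t\le t_0$.
\end{prop}

\begin{proof}
By \eqref{energy} and \eqref{Mstar},
\[
\int\Phi(u)\le\cL(0)+\int uv\le C+C\|u\|_m^{m/2}\|\Delta v\|_2 .
\]
This gives the first bound. Together with \eqref{free}, \eqref{short} and a continuity argument, it also gives $t_0$ and $\ell_0$. The second bound is proved in two steps.

\step{Step 1: a bounded drift}
We claim that if $|\nabla v|\le B$ on $[s-\tau,s]$, then
\begin{equation}\label{drift}
\|u(s)\|_\infty\le C\bigl(B^{d/(d-3)}+\tau^{-d/(d-2)}\bigr).
\end{equation}
The scaling $r^du(rx,r^{d-2}t)$ preserves the mass and multiplies the drift by $r^{d-3}$. So we may assume $B=\tau=s=1$. For $k\ge1$ and $u_k=(u-k)_+$,
\[
\frac d{dt}\|u_k\|_2^2+\|\nabla u_k\|_2^2\le\int_{\{u>k\}}u^2 .
\]
For $k=1$ the right-hand side is at most $2\|u_1\|_2^2+2M$. Nash's inequality then gives $\|u_1(t)\|_2\le C$ for $t\ge1/2$. Now use De Giorgi's iteration with levels $k_i=K(2-2^{-i})$ and $y_i=\int_{3/4-2^{-i-2}}^1\|u_{k_i}\|_2^2\,dt$. Since $u\le2^{i+2}u_{k_i}$ on $\{u>k_{i+1}\}$, the parabolic Sobolev inequality gives
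\[
y_{i+1}\le C^{i+1}K^{-4/(d+2)}y_i^{1+2/(d+2)}.
\]
Thus $y_i\to0$ for large $K$, and \eqref{drift} follows.

\step{Step 2: closing the estimate}
Fix $t$, and set
\[
r(s)=\min\{\ul(t),\sqrt s\},\qquad H=1+\sup_{0<s\le t}r(s)^d\|u(s)\|_\infty,\qquad\theta=H^{-m/d}.
\]
Split the integral for $\nabla v^1(s)$ at $s_1+s_2=\theta^2r(s)^2/(2b)$. The first part involves only times in $[s/2,s]$, and there we use $\|u\|_\infty\le CHr(s)^{-d}$. In the second part we use $\|u\|_m\le Cr(s)^{-\alpha/m}$ and $d>3m$. With \eqref{free}, we obtain
\[
\|\nabla v(s)\|_\infty\le Cr(s)^{3-d}\bigl(1+\theta^3H+\theta^{3-d/m}\bigr)\le Cr(s)^{3-d}H^{1-3m/d}.
\]
Then \eqref{drift} with $\tau=s/2$ gives $H\le CH^{(d-3m)/(d-3)}$. Since $m>1$, we get $H\le C$.
\end{proof}

We shall use the rescaling
\begin{equation}\label{rescale}
(u^r,v^r,w^r)(x,t)=(r^du,\,r^\alpha v,\,r^{d-2}w)(rx,t_*+r^2t).
\end{equation}
It turns the first equation into $r^\alpha u_t=\nabla\cdot j$ and replaces $\gamma_i$ by $r^2\gamma_i$ in the other two. The new energy is $r^\alpha\cL$. The new dissipation is $r^{\alpha+2}\cD$, and for $r\le1$ it is at least $\int|j^r|^2/u^r+b\|\nabla v^r_t\|_2^2$.

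\section{Ground states}
In this section we describe the minimizers of the scale-homogeneous part of $\cL$. Let $G=c_d|x|^{-\alpha}$ be the fundamental solution of $\Delta^2$, and put
\[
\cH(u,v):=\int\Phi(u)-\int uv+\frac12\|\Delta v\|_2^2,\qquad \cF(u):=\cH(u,G*u).
\]
Then $\cH\le\cL$, and by \eqref{Mstar},
\begin{equation}\label{HLS}
\begin{split}
\cH(u,v)&=\cF(u)+\tfrac12\|\Delta(v-G*u)\|_2^2,\\
\cF(u)&\ge\Bigl(1-\bigl(\|u\|_1/M_*\bigr)^{4/d}\Bigr)\int\Phi(u).
\end{split}
\end{equation}
Let $\Phi^*(s)=\sup_{u\ge0}(us-\Phi(u))$ and $\Gamma(s)=(\Phi^*)'(s)=(\frac{m-1}ms_+)^{d/\alpha}$. Note that $\Gamma\in C^1$.

\begin{prop}[ground states]\label{ground}
There are a radial non-increasing $U\in C^1_c$ of mass $M_*$ and a number $\mu>0$ such that $V=G*U$ satisfies $U=\Gamma(V-\mu)$ and $\|\Delta V\|_2=1$. Set
\[
U_{\lambda,\xi}=\lambda^{-d}U\Bigl(\frac{\cdot-\xi}\lambda\Bigr),\qquad
V_{\lambda,\xi}=\lambda^{-\alpha}V\Bigl(\frac{\cdot-\xi}\lambda\Bigr).
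\]
\begin{itemize}
\item[\rm(i)] The zeros of $\cF$ of mass $M_*$ are exactly the functions $U_{\lambda,\xi}$.
\item[\rm(ii)] If $0\ne u\in L^1\cap L^\infty$ is radial and $u=\Gamma(G*u-\nu)$ for some $\nu\in\R$, then $u=U_{\lambda,0}$ for some $\lambda$.
\item[\rm(iii)] $-\Delta\Lambda V=Z$, where $Z(x):=\int_{|x|}^\infty sU(s)\,ds$. In particular $\Lambda V>0$, $\Delta^2\Lambda V=\nabla\cdot(xU)$, and $\Lambda V$ is a multiple of $|x|^{2-d}$ outside the support of $U$.
\end{itemize}
\end{prop}

\begin{proof}
By Calvez--Carrillo--Hoffmann \cite[Section 2.2]{cch}, $\cF$ has zeros of mass $M_*$, and up to translation each of them is radial, non-increasing, bounded and compactly supported. Let $U$ be one of them, dilated so that $\|\Delta V\|_2=1$. By \eqref{HLS}, $U$ minimizes the strictly convex functional $\cH(\cdot,V)$ at mass $M_*$. Hence $U=\Gamma(V-\mu)$, and $\mu>0$ by compactness of the support. This applies to every zero, so (i) follows from (ii).

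For (ii) we use a comparison argument as in \cite{mr}. The radial functions $y=G*u-\nu$ and $w=-\Delta y$ satisfy $-\Delta w=\Gamma(y)$, $y(0)>0$ and $w(\infty)=0$. Given two such pairs, we may dilate one so that $y_1(0)=y_2(0)$. Suppose $w_1(0)>w_2(0)$. As long as $w_1>w_2$, we have $y_1\le y_2$ and hence $\Delta(w_1-w_2)\ge0$. So $w_1-w_2$ is non-decreasing on $(0,\infty)$, which contradicts $w_i(\infty)=0$. By symmetry $w_1(0)=w_2(0)$, and ODE uniqueness gives $y_1=y_2$.

For (iii), let $W=-\Delta V$. Then $-\Delta\Lambda V=x\cdot\nabla W+(d-2)W$. This function vanishes outside the support of $U$, and its radial derivative is $|x|\Delta W=-|x|U$.
\end{proof}

The next lemma is a concentration-compactness argument in the sense of Lions \cite{li}.

\begin{lem}[compactness]\label{compact}
Suppose that $0\le u_n\le K$, $\|u_n\|_1=M_*$, $\cH(u_n,v_n)\to0$ and $\|\Delta v_n\|_2^2\to\lambda^{-\alpha}$. Then a subsequence of translates of $v_n$ converges to $V_{\lambda,0}$ in $\dot H^2$.
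\end{lem}

\begin{proof}
By \eqref{HLS}, $\cF(u_n)\to0$, $v_n-G*u_n\to0$ in $\dot H^2$, and $\int u_n\,G*u_n\to\lambda^{-\alpha}$. After translations, $(G*u_n)(0)\ge c>0$. A subsequence of $u_n$ therefore has a weak-$*$ limit $u\ne0$.

Choose $R_n\to\infty$ so slowly that the mass of $u_n'=u_n\mathbf 1_{B_{R_n}}$ tends to $\|u\|_1$, and let $u_n''=u_n-u_n'$. The sequence $u'_n$ is tight and bounded, so $G*u_n'\to G*u$ strongly in $\dot H^2$, while $G*u_n''\rightharpoonup0$. Thus $\cF(u_n)=\cF(u_n')+\cF(u_n'')+o(1)$. Since $\cF(u_n'')\ge0$, we get $\cF(u)\le0$. By \eqref{HLS}, $u$ has mass $M_*$ and is a ground state. Hence $u_n''\to0$ in $L^1$, and $v_n\to G*u$ in $\dot H^2$.
\end{proof}

Let $q=\Gamma'(V-\mu)$. For $f\in\dot H^2$ put
\[
\bar f=\frac{\int qf}{\int q},\qquad \mathcal O(f)=\Bigl|\int U\nabla f\Bigr|+\Bigl|\int U\,x\cdot\nabla f\Bigr| .
\]
By Proposition \ref{ground}(iii), $\mathcal O(f)=0$ means that $f$ is orthogonal in $\dot H^2$ to $\Lambda V,\partial_1V,\dots,\partial_dV$. For related stability estimates, see \cite{clls}.

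\begin{lem}[non-degeneracy]\label{nondeg}
There are $\sigma\in(0,1)$ and $C>0$ such that
\[
\int q(f-\bar f)^2\le(1-\sigma)\|\Delta f\|_2^2+C\mathcal O(f)^2\qquad\text{for all }f\in\dot H^2 .
\]
\end{lem}

\begin{proof}
Let $Q(f)=\|\Delta f\|_2^2-\int q(f-\bar f)^2$. For $f\in C_c^\infty$ and small $s$, choose $\nu(s)$ so that $u_s=\Gamma(V+sf-\mu-\nu(s))$ has mass $M_*$. Then $\nu'(0)=\bar f$, and Taylor's formula for $\Phi^*$ gives
\[
0\le\cH(u_s,V+sf)=\tfrac12s^2Q(f)+o(s^2).
\]
Hence $Q\ge0$. Since $Q$ is a compact perturbation of the squared norm, it suffices to show that $Q(f)=0$ and $\mathcal O(f)=0$ imply $f=0$. The kernel of $Q$ consists of the solutions of $f=G*(q(f-\bar f))$, which are of class $C^4$. Differentiating the equation for $V_{\lambda,\xi}$ shows that it contains $\Lambda V$ and $\partial_iV$.

Fix a unit vector $e$, and let $\tilde y$ denote the reflection of $y$ across $e^\perp$. On the half-space $\Omega=\{x\cdot e>0\}$, let $\mathcal K$ be the operator with the positive symmetric kernel $G(x-y)-G(x-\tilde y)$. The odd part $f_o$ of $f$ and the function $\psi=-\partial_eV>0$ satisfy $f_o=\mathcal K(qf_o)$ and $\psi=\mathcal K(q\psi)$. Therefore
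\[
\int_\Omega q\psi|f_o|\le\int_\Omega q\psi\,\mathcal K(q|f_o|)=\int_\Omega q\psi|f_o| .
\]
Equality forces $qf_o$ to have one sign in $\Omega$. But $2\int_\Omega q\psi f_o=\int\Delta\psi\Delta f=0$, so $f_o=0$. As $e$ is arbitrary, $f$ is radial.

If $f$ is any radial element of the kernel, then $y=f-\bar f$ solves $\Delta^2y=qy$. Suppose $y(0)=0$ and $\Delta y(0)>0$. As in the proof of Proposition \ref{ground}, $\Delta y$ is then non-decreasing, which contradicts $\Delta f\in L^2$. The case $\Delta y(0)<0$ is symmetric. So $y(0)=0$ implies $y=0$ and $f=0$. The radial kernel is therefore spanned by $\Lambda V$, and the lemma follows.
\end{proof}

\section{Uniform bounds}
In this section we show that solutions of mass at most $M_*$ cannot concentrate.

\begin{prop}[uniform bounds]\label{uniform}
If $M\le M_*$, every regular solution satisfies $\|\Delta v(t)\|_2\le C$ on $[0,T_{\max})$.
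\end{prop}

For $M<M_*$ this follows from \eqref{energy} and \eqref{HLS}. Let $M=M_*$, and suppose that $\ell$ reaches a value $r<\min\{1,\ell_0/2,\sqrt{t_0}\}$. We shall obtain a contradiction when $r$ is small. Below, $o(1)$ denotes quantities that tend to $0$ as $r\to0$, uniformly in time and in the solution.

Let $t_2$ be the first time with $\ell=r$, and let $t_1$ be the last earlier time with $\ell=2r$. We apply \eqref{rescale} and drop the superscript, so that $g_i$, $\cL$ and $\cD$ now refer to the rescaled system. The interval $[t_1,t_2]$ becomes an interval $I$ on which $1\le\ell\le2$, and $\ell$ passes from $2$ to $1$. By Proposition \ref{Linfty}, \eqref{energy} and $\cH\ge0$, we have on $I$
\begin{equation}\label{small}
0\le u\le K,\qquad \cH(u,v)+\|v_t\|_2^2+g_0\|v\|_2^2=o(1),\qquad\int_I\cD\,dt=o(1),
\end{equation}
with $K$ independent of $r$. We have no upper bound on the length of $I$.

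By Lemma \ref{compact}, $v(t)$ is at distance $o(1)$ from the $C^2$ submanifold $\{V_{\lambda,\xi}\}$ of $\dot H^2$. Let $V_{\lambda(t),\xi(t)}$ be the nearest point. Then $\lambda=\ell+o(1)\in[\frac12,3]$. For the rest of this section put $y=x-\xi(t)$, and center all balls at $\xi(t)$. We let $U,V,\mu,Z,\Lambda$ stand for
\[
U_{\lambda,\xi},\quad V_{\lambda,\xi},\quad \lambda^{-\alpha}\mu,\quad \lambda^{-d}Z(y/\lambda),\quad y\cdot\nabla+\alpha,
\]
and define $q$, $\bar f$ and $\mathcal O$ accordingly. Lemma \ref{nondeg} holds uniformly in $\lambda$ and $\xi$, and $-\Delta(\lambda^{-2}\Lambda V)=Z$. With $\eta=u-U$ and $z=v-V$, we have
\begin{equation}\label{orth}
\int\eta=0,\qquad\mathcal O(z)=0,\qquad\|\Delta z\|_2=o(1).
\end{equation}
The $d+1$ equations expressed by $\mathcal O(z)=0$ are $C^1$ in $(\nabla v,\lambda,\xi)\in L^2\times(0,\infty)\times\R^d$. Their Jacobian in $(\lambda,\xi)$ is uniformly invertible, because up to $o(1)$ and normalization it is the Gram matrix of $\Lambda V,\partial_1V,\dots,\partial_dV$. Hence $\lambda$ and $\xi$ are absolutely continuous, and
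\begin{equation}\label{speed}
|\dot\lambda|+|\dot\xi|+\|\nabla z_t\|_2\le C\|\nabla v_t\|_2\le C\sqrt{\cD}.
\end{equation}

We now localize in space and in frequency. Fix $L$ such that $V\le\mu/2$ for $|y|\ge L$, whatever $\lambda\in[\frac12,3]$. Let $\delta>0$ be a small number, to be fixed before $r$. Constants $C_\delta$ and terms $o(1)$ may depend on $\delta$, whereas $c$ and $C$ do not. Using a function of $\log|y|$, choose $R=R(\delta)$ and a radial non-increasing $\zeta\in C_c^\infty(B_R)$ with
\[
\zeta=1\ \text{ on }B_L,\qquad |y||\nabla\zeta|+|y|^2|D^2\zeta|\le\delta .
\]
Let $X=\zeta y$ and $\rho=\delta/R$. Let $\Pi$ be the Fourier multiplier with symbol $p(k)=\lambda^2|k|^2/(\rho^2+\lambda^2|k|^2)$. Define
\[
f=\Pi z,\qquad [z]^2=\int\Delta z\,\Delta f,\qquad \Psi=\Lambda V+X\cdot\nabla z+\alpha f .
\]
Since $p\le1$ and $|k|^2(1-p)^2\le4\rho^2p$, we have $\|\Delta f\|_2\le[z]\le\|\Delta z\|_2$ and $\|D^3(z-f)\|_2\le C\rho[z]$. The Hardy and Rellich inequalities give
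\begin{equation}\label{low}
\begin{split}
\bigl\||D^2(z-f)|+|y|^{-1}|\nabla(z-f)|\bigr\|_{L^2(B_R)}&\le CR\rho[z]=C\delta[z],\\
\bigl\||D^2z|+|y|^{-1}|\nabla z|\bigr\|_{L^2(B_R)}&\le C[z].
\end{split}
\end{equation}
Using also $p\le C_\delta|k|^2$, we get
\begin{equation}\label{Psi}
\|\nabla(\Psi-\Lambda V)\|_2\le C_\delta[z],\qquad \|\Psi-\Lambda V\|_2\le C_\delta\|\Delta z\|_2=o(1).
\end{equation}
Finally, let $\cB=\int e$, where
\[
e=\begin{cases}\Phi(u)-\Phi(U)-(V-\mu)\eta,&|y|<L,\\ \mu u/4,&|y|\ge L.\end{cases}
\]
Since $m<2$ and $u\le K$, we have $e\ge c\eta^2$ in $B_L$. Hence $\|\eta\|_1^2\le C\cB$.

The proposition will follow from three lemmas.

\begin{lem}[coercivity]\label{coercive}
If $\delta$ and then $r$ are small enough, then
\[
\cB-\int\eta f+\frac12[z]^2\ge c\,(\cB+[z]^2).
\]
\end{lem}

\begin{proof}
Let $F=(1+\sigma)(f-\bar f)$, with $\sigma$ from Lemma \ref{nondeg}. In $B_L$, the definition of $\Phi^*$ gives
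\[
\eta F-e\le\Phi^*(V-\mu+F)-\Phi^*(V-\mu)-UF .
\]
The function $\Phi^*$ is $C^2$ and grows with exponent $1+d/\alpha<2d/\alpha$. Moreover $\|F\|_{L^{2d/\alpha}(B_L)}\le C[z]=o(1)$. So the integral of the right-hand side over $B_L$ is $\frac12\int qF^2+o(1)[z]^2$. Outside $B_L$, since $\bar f=o(1)$,
\[
\eta F-e\le K(F-\mu/4)_+\le C|f|^{2d/\alpha},
\]
and the integral of this is $o(1)[z]^2$. By \eqref{orth} and \eqref{low}, $\int\eta F=(1+\sigma)\int\eta f$ and $\mathcal O(f)=\mathcal O(z-f)\le C\delta[z]$. Lemma \ref{nondeg} now gives
\[
\int\eta f\le\frac{\cB}{1+\sigma}+\frac12\bigl(1-\sigma^2+C\delta^2+o(1)\bigr)[z]^2 .\qedhere
\]
\end{proof}

\begin{lem}[virial inequality for $u$]\label{virialu}
If $\delta$ is small enough, there is an absolutely continuous $J_1=o(1)$ such that
\[
\lambda^{-2}\Bigl(\alpha\cB-\alpha\int\eta f+\int\eta\Psi\Bigr)\le J_1'+C_\delta\sqrt{\cD\cB}.
\]
\end{lem}

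\begin{proof}
Let $S=-\int j\cdot X=\int u^m\nabla\cdot X+\int uX\cdot\nabla v$. Write $X=\nabla\phi$, where $\phi(y)$ is bounded and equals $|y|^2/2$ on $B_L$. Then $\int XU=0$ and $2\int\phi U=\lambda^2I_0$ for a constant $I_0$. Set
\[
J_1=r^\alpha\Bigl(\lambda^{-2}\int\phi u+I_0\log\lambda\Bigr).
\]
From $r^\alpha u_t=\nabla\cdot j$ and \eqref{speed},
\[
\lambda^{-2}S=J_1'+r^\alpha\lambda^{-2}\dot\xi\cdot\int X\eta+2r^\alpha\lambda^{-3}\dot\lambda\int\phi\eta\le J_1'+C_\delta\sqrt{\cD\cB}.
\]
To bound $S$ from below, we use the pointwise inequality
\[
u^m\nabla\cdot X+uX\cdot\nabla V\ge\alpha e+\eta(\Lambda V-\alpha\mu)+\alpha\Phi(U)+U\,y\cdot\nabla V .
\]
In $B_L$ it is an identity. Outside $B_L$ we have $U=0$ and $y\cdot\nabla V\le0$. There the left-hand side is at least $u\,y\cdot\nabla V-\delta K^{m-1}u$, and the right-hand side is at most $u\,y\cdot\nabla V-\alpha\mu u/4$. So the inequality holds for small $\delta$. Its last two terms add up to $\nabla\cdot(yU^m)$. Integrating and using \eqref{orth}, we obtain
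\[
S\ge\alpha\cB+\int\eta\,\Lambda V+\int\eta\,X\cdot\nabla z=\alpha\cB-\alpha\int\eta f+\int\eta\Psi .\qedhere
\]
\end{proof}

\begin{lem}[virial inequality for $v$]\label{virialv}
If $r$ is small enough, there are a constant $c_0>0$, depending only on $b$ and $d$, and an absolutely continuous $J_2=o(1)$ such that
\[
\lambda^{-2}\int\eta\Psi\ge\lambda^{-2}\Bigl(\frac\alpha2-C\delta\Bigr)[z]^2+\frac d{dt}\bigl(c_0\lambda^{-\alpha}+J_2\bigr)-C_\delta\bigl(\cD+\sqrt{\cD}\,[z]\bigr).
\]
\end{lem}

\begin{proof}
By \eqref{fourth},
\[
\eta=\Delta^2z+(g_2v_t-g_1\Delta v+g_0v)-b\Delta v_t+av_{tt}.
\]
We test these four terms with $\Psi\in L^2(I;H^2)\cap H^1(I;L^2)$.

\step{(i) the term $\Delta^2z$}
We have $\int\Delta z\,\Delta\Lambda V=0$ by \eqref{orth}. Also $DX=\zeta\,\mathrm{Id}+O(\delta)$ and $|\Delta X|\le C\delta/|y|$. An integration by parts and \eqref{low} give
\[
\int\Delta z\,\Delta(X\cdot\nabla z)\ge-\frac\alpha2\int\zeta|\Delta z|^2-C\delta[z]^2\ge-\Bigl(\frac\alpha2+C\delta\Bigr)[z]^2 .
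\]
Adding $\alpha\int\Delta z\,\Delta f=\alpha[z]^2$, we get $\int\Delta z\,\Delta\Psi\ge(\frac\alpha2-C\delta)[z]^2$.

\step{(ii) the lower-order terms}
By \eqref{small}, \eqref{orth}, \eqref{Psi} and the inequalities $g_0\le g_1^2$, $g_2\le bg_1$,
\[
\int(g_2v_t-g_1\Delta v+g_0v)\Psi=g_1\Bigl(\int(-\Delta V)\Lambda V+o(1)\Bigr).
\]
This is non-negative, because $-\Delta V$ and $\Lambda V$ are positive functions in $L^2$.

\step{(iii) the term $-b\Delta v_t$}
By \eqref{Psi},
\[
b\lambda^{-2}\int\nabla v_t\cdot\nabla\Psi\ge b\int v_tZ-C_\delta\sqrt{\cD}\,[z].
\]
We have $V_t=-(\dot\lambda/\lambda)\Lambda V-\dot\xi\cdot\nabla V$ and $\int Z\nabla V=0$. By scaling, $b\int Z\Lambda V=\alpha c_0\lambda^{-\alpha}$ for some $c_0>0$. Also $Z_t=-\nabla\cdot\bigl((\dot\xi+\dot\lambda y/\lambda)Z\bigr)$. Hence
\[
b\int v_tZ=\frac d{dt}\Bigl(c_0\lambda^{-\alpha}+b\int zZ\Bigr)-b\int Z\Bigl(\dot\xi+\frac{\dot\lambda}\lambda y\Bigr)\cdot\nabla z .
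\]
The last term is at most $C\sqrt{\cD}\,[z]$ in absolute value, by \eqref{speed} and \eqref{low}.

\step{(iv) the term $av_{tt}$}
We write
\[
\langle v_{tt},\lambda^{-2}\Psi\rangle=\frac d{dt}\int\lambda^{-2}v_t\Psi-\int v_t\,\partial_t(\lambda^{-2}\Psi)
\]
and claim that the last integral is at most $C_\delta\cD$ in absolute value. Outside $B_L$, $\lambda^{-2}\Lambda V$ is a multiple of $|y|^{2-d}$ with a coefficient independent of $\lambda$. Therefore
\[
|\partial_t(\lambda^{-2}\Lambda V)|\le C\sqrt{\cD}\,(1+|y|)^{1-d}.
\]
The function $\partial_t(\lambda^{-2}X\cdot\nabla z)$ is supported in $B_R$, and its $L^2$ norm is at most $C_\delta\sqrt{\cD}$ by \eqref{speed}. Both contributions are thus controlled by Hardy's inequality $\|v_t/|y|\|_2\le C\sqrt{\cD}$. Finally,
\[
\partial_t(\lambda^{-2}f)=\lambda^{-2}\Pi z_t-2\lambda^{-3}\dot\lambda\,\Pi^2z .
\]
Since $p\le C_\delta|k|^2$ and $p^2\le C_\delta|k|^3$, its $\dot H^{-1}$ norm is at most
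\[
C_\delta\bigl(\|\nabla z_t\|_2+|\dot\lambda|\|\Delta z\|_2\bigr)\le C_\delta\sqrt{\cD}.
\]
This proves the claim.

\medskip
The lemma follows with $J_2=b\int zZ+a\lambda^{-2}\int v_t\Psi$, which is $o(1)$ by \eqref{small}, \eqref{orth} and \eqref{Psi}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{uniform}]
Fix $\delta$ small enough. For small $r$, Lemmas \ref{coercive}--\ref{virialv} give
\[
\frac d{dt}\bigl(c_0\lambda^{-\alpha}+J_2-J_1\bigr)+c(\cB+[z]^2)\le C_\delta\bigl(\cD+\sqrt{\cD}\,[z]+\sqrt{\cD\cB}\bigr).
\]
By Young's inequality, the time derivative is at most $C_\delta\cD$. Integrating over $I$ and using \eqref{small}, we find $c_0(1-2^{-\alpha})\le o(1)$. This is impossible for small $r$.
\end{proof}

\section{Proof of Theorem \ref{global}}
For regular data, Propositions \ref{local}, \ref{Linfty} and \ref{uniform} give $T_{\max}=\infty$ and the bounds for $u$ and $v$. The bound for $w$ follows from \eqref{duhamel} and $\|e^{s\Delta}u\|_2\le C\min\{s^{-d/(2d-4)},s^{-d/4}\}$.

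For admissible data, mollification gives regular data of the same mass, whose energies converge to $\cL(u_0,v_0,w_0)$. The corresponding solutions $(u_n,v_n,w_n)$ satisfy the bounds of the theorem uniformly in $n$, and $\int_0^\infty\cD_n\,dt\le C$. By \eqref{W2} and the Arzel\`a--Ascoli theorem, a subsequence satisfies $u_n(t)\rightharpoonup u(t)$ in $L^1\cap L^m$ for every $t\ge0$. The limit is H\"older continuous for $\mathcal W_2$.

Dominated convergence in \eqref{duhamel} gives $v_n(t)\to v(t)$ in $H^2$ and $w_n(t)\to w(t)$ in $L^2$, where $v$ and $w$ are given by the same formulas. By \eqref{short} they attain their initial values.

On compact subintervals of $(0,\infty)$, the functions $u_n$ are uniformly bounded, $\nabla u_n^m=j_n+u_n\nabla v_n$ is bounded in $L^2$, and $\partial_tu_n$ is bounded in $L^2(H^{-1})$. The Aubin--Lions--Dubinskii lemma gives $u_n\to u$ almost everywhere along a subsequence. We can therefore pass to the limit in the equations. The remaining regularity in Definition \ref{def} follows from the linear theory. The energy inequality follows from \eqref{energy} and the weak lower semicontinuity of $\int\Phi(u)$ and $\int_0^t\cD\,ds$. \qed

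\section{Estimates for radial solutions}
Throughout this section we assume that $(u,v,w)$ is a radial regular solution with $\cL(0)<0$ and $T_{\max}=\infty$. Constants may depend on the solution, but not on time. The function $E=-\cL$ is positive, and $E'=\cD$. By Proposition \ref{Linfty}, $\|u(s)\|_\infty\le C\ul(t)^{-d}$ for $0\le s\le t$.

\begin{prop}[growth of the negative energy]\label{growth}
There is $\vartheta\in(0,1)$ such that, for all $s\ge0$ and $\tau>0$,
\[
\tau E(s)^2\le C(1+\tau^{-2})\,E(s+\tau)^{1+\vartheta}.
\]
\end{prop}

The proof is divided into four lemmas.

\begin{lem}[pointwise bounds]\label{pointwise}
For $k=0,1,2$,
\[
|D^kv^1|\le C(|x|+\ul)^{4-k-d},\qquad w^1+g_1v^1+|v^1_t|\le C(|x|+\ul)^{2-d}.
\]
\end{lem}

\begin{proof}
The mean of any translate of the heat kernel over the sphere of radius $|x|$ is at most $Cs^{-1/2}(|x|+\sqrt s)^{1-d}$. Since $e^{s\Delta}u$ is radial and $|D^ke^{s\Delta}u|\le Cs^{-k/2}e^{2s\Delta}u$, we get
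\[
|D^ke^{s\Delta}u|(x)\le Cs^{-k/2}\min\bigl\{\ul^{-d},\,s^{-1/2}(|x|+\sqrt s)^{1-d}\bigr\}.
\]
Inserting this into \eqref{duhamel} gives the bounds for $D^kv^1$ and $w^1$. The majorant is non-increasing in $s$. If $\gamma_i>0$, we may therefore integrate out $s_i$, and $v^1$ obeys the same bound as $w^1$. The bound for $v^1_t$ follows from the equation.
\end{proof}

For $R\ge2$, let $\zeta=\zeta_1(x/R)$, where $\zeta_1\in C_c^\infty(B_2)$ is radial, non-increasing and equal to $1$ on $B_1$. In this section we set $\Psi=\zeta\Lambda v$ and
\[
P=\||x|\Psi\|_2,\qquad Y=\sqrt b\,\|\nabla\Psi\|_2+C_1\bigl(1+P+\||x|v_t\|_{L^2(B_{2R})}\bigr).
\]

\begin{lem}[virial inequality]\label{radvirial}
There are $R\ge2$ and $C_1\ge1$ such that, for every interval $I=[s,s+\tau]$,
\begin{equation}\label{key}
\Bigl(\alpha-\frac34\Bigr)E(s)\le\Bigl(\sup_IY+\frac C\tau\sup_IP\Bigr)\sqrt{\frac{E(s+\tau)-E(s)}\tau}.
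\end{equation}
\end{lem}

\begin{proof}
Since $\nabla\cdot(\zeta x)\le d$,
\[
-\int\zeta\,x\cdot j\le\alpha\int\Phi(u)-\alpha\int\zeta uv+\int u\Psi .
\]
We insert \eqref{fourth} into the last term. Integration by parts gives
\[
\langle\Delta^2v-g_1\Delta v+g_0v,\Psi\rangle\le\frac12\int\zeta\bigl(\alpha|\Delta v|^2+(\alpha-2)g_1|\nabla v|^2+(\alpha-4)g_0v^2\bigr)+C\omega,
\]
and also $\int(1-\zeta)uv\le M\omega$. Here $C$ is independent of $R$, and
\[
\omega=\sup_{|x|>R}v+\int_{|x|>R}\Bigl(|D^2v|^2+\frac{|\nabla v|^2}{|x|^2}+\frac{v^2}{|x|^4}+g_1|\nabla v|^2+g_1v^2\Bigr).
\]

We check that $\omega\to0$ as $R\to\infty$, uniformly in $t$. For $v^1$ this follows from Lemma \ref{pointwise}; if $g_1>0$, interpolation on unit balls also gives $|\nabla v^1|\le C|x|^{2-d}$ for $|x|\ge2$. The orbit of $v^0$ is precompact in $\dot H^2$, and in $H^2$ if $g_1>0$. So for $v^0$ the claim follows from the Hardy and Rellich inequalities and the radial bound $|v^0|\le C|x|^{-\alpha/2}\|\Delta v^0\|_2$.

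Fix $R$ so large that the total error is at most $E(0)/2$. With $J=a\int v_t\Psi$, we obtain
\[
\Bigl(\alpha-\frac12\Bigr)E\le J'-a\int\zeta v_t\Lambda v_t+b\int\nabla v_t\cdot\nabla\Psi+g_2\int v_t\Psi+\int\zeta\,x\cdot j .
\]
We have $b\|\nabla v_t\|_2^2\le\cD$ and $\|j\|_1^2\le M\cD$. By Hardy's inequality, the right-hand side is at most $J'+Y\sqrt{\cD}$ for a suitable $C_1$, and $|J|\le CP\sqrt{\cD}$.

Choose $\chi\in C_c^\infty(0,1)$ with $0\le\chi\le1$ and $(\alpha-\frac12)\int\chi=\alpha-\frac34$. Multiply by $\chi((t-s)/\tau)$ and integrate over $I$, moving the derivative from $J$ to $\chi$. The monotonicity of $E$ and the Cauchy--Schwarz inequality give \eqref{key}.
\end{proof}

With $R$ fixed, Lemma \ref{pointwise} gives $Y^2\le C\int_{B_{2R}}(|x|+\ul)^{6-2d}$ and $P^2\le C\int_{B_{2R}}(|x|+\ul)^{10-2d}$. Thus
\begin{equation}\label{YP}
Y^2\le\begin{cases}C,&d=5,\\ C(1+|\log\ul|),&d=6,\\ C\ul^{6-d},&d\ge7,\end{cases}
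\qquad
P^2\le\begin{cases}C,&d=5,6,\\ C\ul^{7-d},&d\ge7.\end{cases}
\end{equation}
For $d\ge6$ we have to compare $\ul$ with $E$. We first identify the profile of a solution that concentrates while losing little energy.

\begin{lem}[concentration profile]\label{profile}
Suppose that $t_n\to\infty$, $r_n:=\ell(t_n)\to0$, $r_n\le C\ul(t_n)$ and $r_n^\alpha E(t_n)\to0$. Let $(u_n,v_n,w_n)$ be given by \eqref{rescale} with $r=r_n$ and $t_*=t_n$. Then $v_n(0)\to V$ in $C^2_{\rm loc}$, and $\partial_tv_n(0)\to0$ locally uniformly.
\end{lem}

\begin{proof}
It suffices to argue along subsequences. On $[-2,0]$ the functions $u_n$ are bounded in $L^1\cap L^\infty$, the energies $\cL_n$ tend to $0$ uniformly, and $\int_{-2}^0\cD_n\,dt\to0$.

\step{(i) convergence of the signal}
The rescalings of $v^0$ tend to $0$ in $W^{2,\infty}\cap\dot H^2$, and their time derivatives tend to $0$ in $L^\infty\cap L^2$. The rescalings of $v^1$ and $w^1$ obey the bounds of Lemma \ref{pointwise} for $D^kv^1$, $w^1$ and $v^1_t$, with $\ul$ replaced by $1$. We apply interior $L^p$ estimates to the latter function and then Schauder estimates to the former. Along a subsequence, $v_n\to\bar v$ in $C^{2,1}_{\rm loc}(\R^d\times[-1,0])$ and $u_n\rightharpoonup\bar u$ weakly-$*$.

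Since $\int\cD_n\,dt\to0$ and $\bar v$ decays at infinity, $\bar v_t=0$. Hence $\bar u=\Delta^2\bar v$ is independent of time, and $\bar v=G*\bar u$. By dominated convergence, $v_n(t)\to\bar v$ in $\dot H^2$ and $\partial_tv_n(t)\to0$ in $L^2$ for every $t\in[-1,0]$. In particular $\|\Delta\bar v\|_2=1$. So $\bar v$ is strictly decreasing in $|x|$, and $\bar v\ge c|x|^{-\alpha}$ for large $|x|$.

If $g_1>0$, then in the original variables Lemma \ref{pointwise} gives
\[
\|v\|_2^2\le C+C\int_{B_1}(|x|+r_n)^{8-2d}=o(r_n^{-\alpha})
\]
up to time $t_n$, and hence also $\|\nabla v\|_2^2=o(r_n^{-\alpha})$. In all cases, therefore, $\cH(u_n(t),v_n(t))=\cL_n(t)+o(1)\to0$.

\step{(ii) convergence of the density}
Along a subsequence, $j_n(t)\to0$ in $L^1$ for almost every $t\in(-1,0)$. Fix such a $t$. Then $u_n(t)^m$ is bounded in $W^{1,1}$, and by radial symmetry $u_n(t)^m\le C|x|^{1-d}$. As the mass is bounded, $u_n(t)$ is precompact in $L^m$. Every limit point $u_*$ is radial, bounded and integrable, and satisfies
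\[
\nabla u_*^m=u_*\nabla\bar v,\qquad \cH(u_*,\bar v)=0 .
\]
It follows that $u_*\ne0$ is continuous and non-increasing, and that $u_*=\Gamma(\bar v-\nu)$ for some $\nu<\bar v(0)$. Here $\nu>0$, because $\Gamma(\bar v)\ge c|x|^{-d}$ is not integrable at infinity. Now
\[
\frac d{d\nu}\cH\bigl(\Gamma(\bar v-\nu),\bar v\bigr)=\nu\int\Gamma'(\bar v-\nu)>0\qquad(0<\nu<\bar v(0)).
\]
Thus $\nu$ depends neither on $t$ nor on the limit point, and so $\bar u=\Gamma(\bar v-\nu)$. Proposition \ref{ground}(ii) and $\|\Delta\bar v\|_2=1$ give $\bar v=V$.
\end{proof}

\begin{lem}[energy cost of concentration]\label{cost}
There is $\vartheta\in(0,1)$ such that $Y^2\le CE^\vartheta$ on $[0,\infty)$.
\end{lem}

\begin{proof}
By \eqref{YP} we may assume that $d\ge6$ and $\ul(t)\to0$. Let $\beta=d-6+\frac14$, so that $\beta<\alpha-\frac34$. We have $\|\nabla(V-V_{e^h,0})\|_2=(h+o(h))\|\nabla\Lambda V\|_2$ as $h\downarrow0$. Hence we can fix $h>0$ such that
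\begin{equation}\label{h}
\Bigl(\alpha-\frac34\Bigr)\frac{\|\nabla(V-V_{e^h,0})\|_2}{\|\nabla\Lambda V\|_2}>e^{\beta h}-1 .
\end{equation}
For large $k$, let $r_k=e^{-kh}$. Let $t_k$ be the first time with $\ell=r_k$, and let $s_k\ge t_{k-1}$ be the last earlier time with $\ell=r_{k-1}$. Then $t_k\to\infty$. Put
\[
E_k=E(t_k),\qquad\tau_k=t_k-s_k,\qquad\delta_k=E_k-E(s_k).
\]
Call $k$ \emph{slow} if $E_k\le r_k^{-\beta}$. Lemma \ref{profile} applies to every sequence of times taken from $[s_k,t_k]$ with $k\to\infty$ through slow indices. For slow $k$, Fatou's lemma therefore gives
\begin{equation}\label{chord}
\begin{split}
\sqrt{\tau_k\delta_k}&\ge\sqrt b\,\|\nabla(v(t_k)-v(s_k))\|_2\\
&\ge(1-o(1))\sqrt b\,r_k^{(6-d)/2}\|\nabla(V-V_{e^h,0})\|_2 .
\end{split}
\end{equation}

\step{(i) the case $d\ge7$}
Let $k$ be slow. After rescaling, the functions $\nabla\Psi$ and $|x|v_t\mathbf 1_{B_{2R}}$ are dominated by $C(1+|x|)^{3-d}\in L^2$. Lemma \ref{profile} and \eqref{YP} then give
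\[
\sup_{[s_k,t_k]}Y\le(1+o(1))\sqrt b\,r_k^{(6-d)/2}\|\nabla\Lambda V\|_2 .
\]
From \eqref{chord} and $\delta_k\le r_k^{-\beta}$ we get $\tau_k\ge cr_k^{1/4}$. Hence $P/\tau_k=o(r_k^{(6-d)/2})$ on $[s_k,t_k]$, and \eqref{key} yields
\[
\sqrt{\frac{\delta_k}{\tau_k}}\ge(1-o(1))\frac{(\alpha-\frac34)E(s_k)}{\sqrt b\,r_k^{(6-d)/2}\|\nabla\Lambda V\|_2}.
\]
Multiplying this by \eqref{chord} and using \eqref{h}, we find $E_k\ge e^{\beta h}E(s_k)\ge e^{\beta h}E_{k-1}$ for large slow $k$. Thus
\[
r_k^\beta E_k\ge\min\{1,\,r_{k-1}^\beta E_{k-1}\}
\]
for all large $k$, slow or not. Since $E$ is non-decreasing, $E\ge c\,\ul^{-\beta}$ on $[0,\infty)$. By \eqref{YP}, the lemma holds with $\vartheta=(d-6)/\beta$.

\step{(ii) the case $d=6$}
For large slow $k$, \eqref{chord} gives $1/\tau_k\le C\delta_k$. Then \eqref{key} and \eqref{YP} give $E(s_k)\le C(\sqrt k+\delta_k)\delta_k$. So for every large $k$,
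\[
E_k\ge e^{kh/4}\qquad\text{or}\qquad E_k\ge E_{k-1}+c\min\bigl\{E_{k-1}/\sqrt k,\ \sqrt{E_{k-1}}\bigr\}.
\]
By induction, $E_k\ge c'k^2$ for some small $c'>0$. Hence $E\ge c(1+|\log\ul|)^2$, and the lemma holds with $\vartheta=1/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{growth}]
Square \eqref{key}, and use $P^2\le Y^2\le CE^\vartheta$ together with the monotonicity of $E$.
\end{proof}

\section{Proof of Theorem \ref{blowup}}
Suppose that $T_{\max}=\infty$. If $E(s+\tau)\le2E(s)$, Proposition \ref{growth} gives $\tau E(s)^{1-\vartheta}\le C(1+\tau^{-2})$. Since $E\ge E(0)>0$, this implies
\[
\tau\le CE(s)^{-(1-\vartheta)/3}.
\]
So $E$ passes from $2^nE(0)$ to $2^{n+1}E(0)$ within time $C2^{-n(1-\vartheta)/3}$. These times are summable, which contradicts the finiteness of $E$ on $[0,\infty)$. Hence $T_{\max}<\infty$.

If $\|u\|_m$ were bounded on $[0,T_{\max})$, then $\ul$ would be bounded from below by \eqref{free} and \eqref{short}. Then $u$ would be bounded by Proposition \ref{Linfty}, contrary to Proposition \ref{local}.

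It remains to construct the data. Let $k=M/M_*>1$. Since $\cF(U)=0$ and $m<2$,
\[
\cH(kU,kV)=(k^m-k^2)\int\Phi(U)<0 .
\]
Approximate $(kU,kV,-k\Delta V)$ in $(L^1\cap L^m)\times\dot H^2\times L^2$ by non-negative radial functions $\tilde u,\tilde v,\tilde w\in C_c^\infty$ with $\|\tilde u\|_1=M$, so closely that
\[
\cL_0:=\cH(\tilde u,\tilde v)+\frac{\varepsilon_2}{2\varepsilon_1}\|\Delta\tilde v+\tilde w\|_2^2<0 .
\]
The data $(r^{-d}\tilde u,\,r^{-\alpha}\tilde v,\,r^{2-d}\tilde w)(x/r)$ have mass $M$, and their energy satisfies $r^\alpha\cL\to\cL_0$ as $r\to0$. It is therefore negative for small $r$. \qed

\end{document}
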